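\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand\bT{{\mathbb T}}
\newcommand\bH{{\mathbb H}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\sX{{\mathsf X}}
\newcommand\sY{{\mathsf Y}}
\newcommand\ba{{\bf a}}
\newcommand\bb{{\bf b}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Cor{\operatorname{Cor}}
\newcommand\Li{\operatorname{Li}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent {\bf Proof.}}{ \hfill $\Box$\\ }
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1.}}{ \hfill $\Box$\\ }

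\title{Small tails and complete asymptotics of mixing for almost Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the first return time to the complement of a neighbourhood of the neutral fixed point of an almost Anosov diffeomorphism of the torus. For a general homogeneous neutral saddle we find the asymptotics of the probability of each individual return time, with the optimal exponent in the error term. This gives mixing for every value of the tail exponent $\beta$, with rates for all $\beta<1$. For $C^\infty$ maps, the return time distribution and the correlations have asymptotic expansions to all orders.
\end{abstract}

\section{Introduction}

Almost Anosov diffeomorphisms are hyperbolic everywhere except at a neutral fixed point. Hu and Young \cite{HY95} and Hu \cite{H00} constructed their SRB measures, which may be finite or infinite. In the finite case Hu and Zhang \cite{HZ19} enclosed the rate of mixing between two powers of $n$. The exact power is due to Bruin and Terhesiu \cite{BT17}. For the first return time $\vf$ to the complement of a neighbourhood of the fixed point, their main theorem reads
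$$
\mu(\vf>n)=C_0n^{-\beta}(1+O(n^{-\beta_*})).
$$
It requires that the leading nonlinear terms, of degree $\kappa+1$, contain no mixed monomials, and the exponent $\beta_*\le 1/\kappa$ can be arbitrarily small. They deduce mixing of the infinite SRB measure for $\beta\in(\frac12,1)$, with an error term if also $\beta_*>\frac13$. Smaller $\beta$ and better error terms are reached only when the map is locally the time-$1$ map of a homogeneous vector field. What is missing in general is the small tail bound $\mu(\vf=n)=O(n^{-\beta-1})$, which is left open in \cite[Remark 1.6]{BT17}. Bruin \cite{B19} later admitted mixed terms for $\kappa=2$, subject to an algebraic relation between the coefficients and with no gain in the error term. See \cite{BTT21,BC23} for applications to flows.

In this paper we prove that
$$
\mu(\vf=n)=\beta C_0n^{-\beta-1}(1+O(n^{-1/\kappa})),
$$
with no restriction on the mixed terms beyond the fixed point being a simple saddle. We show that the exponent $1/\kappa$ is optimal, and we obtain the corresponding rates of mixing for all $\beta<1$. For $C^\infty$ maps we expand both $\mu(\vf=n)$ and the correlations to all orders. The higher order results for infinite measure systems that we know of \cite{MT12,LT16,T16} give finitely many terms, with an error no smaller than about $1/n$.

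We do not embed the map in a flow. Instead we build Fatou coordinates along the two separatrices and match them half way. Such coordinates are a classical tool for parabolic points in dimension one, see \cite{KWW26} for a recent use. For planar flows, related expansions come from blowing up and from the Dulac time \cite{DRR81,MV20}. The global dynamics is written in the implicit form of Shilnikov and of Palis and Yoccoz \cite{PY01}. For mixing we use operator renewal theory \cite{S02,G04,G11,MT12}, but no anisotropic Banach spaces. The dependence of observables on the past is removed by a standard telescoping sum, which is used for flows in \cite{BBM19}; see \cite{M15} for first order mixing via the quotient map.

\subsection{Set-up}\label{sec:setup}

Fix an even $\kappa\ge2$ and $r\in\{\kappa+2,\infty\}$. Let $f$ be a $C^1$ diffeomorphism of $\bT^2$ with a fixed point $p$. In $C^r$ coordinates $z=(x,y)$ on a neighbourhood $U$ of $p$, we assume
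\begin{equation}\label{eq:f}
f(x,y)=\Big(x\big(1+A(x,y)+O(|z|^{\kappa+1})\big),\ y\big(1-B(x,y)+O(|z|^{\kappa+1})\big)\Big).
\end{equation}
Here $A,B$ are homogeneous polynomials of degree $\kappa$. Writing $a_0=A(1,0)$, $a_2=A(0,1)$, $b_0=B(1,0)$ and $b_2=B(0,1)$, we require
\begin{equation}\label{eq:AB}
a_0,a_2,b_0,b_2>0,\qquad A+B>0\ \text{ on }\R^2\setminus\{0\}.
\end{equation}
The last condition says that the leading part of $f$ has no invariant lines other than the axes. Put
$$
\delta=\frac1\kappa,\qquad \beta=\frac{a_2+b_2}{\kappa b_2}>\delta,\qquad \beta_0=\frac{a_0+b_0}{\kappa a_0}>\delta .
$$
The global assumptions are modelled on those of \cite{BT17}.
\begin{itemize}
\item[(A1)] Over $\bT^2\setminus\{p\}$ there is a continuous invariant splitting into lines $E^u\oplus E^s$, with continuous norms such that $\|Df|E^u\|>1>\|Df|E^s\|$ at each point.
\item[(A2)] There is a finite generating Markov partition $\{P_i\}$ into topological discs, with primitive transition matrix and $p\in\operatorname{int}P_0$. The rectangle $P_0$ is small: $f^{-1}(P_0)\cup P_0\cup f(P_0)\subset U$, the axes meet $P_0$ in the unstable and stable arcs of $p$, and two periodic orbits of coprime periods avoid $P_0$.
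\item[(A3)] The map $f$ is $C^r$, except that within a compact subset of $\operatorname{int}P_0$ it need only be $C^1$ across the axes. It is $C^r$ on each closed quadrant of $U$.
\end{itemize}

\begin{remark}\label{rem:AA}
Assumption (A1) holds if $f$ is almost Anosov \cite{H00}, that is, if it has continuous invariant closed cone fields $\cC^u,\cC^s$ whose vectors are strictly expanded, respectively contracted, away from $p$. Indeed, $E^s(z)=\bigcap_{k\ge0}Df^{-k}\cC^s(f^kz)$ contains a line, is upper semicontinuous in $z$, and consists of vectors with bounded forward orbits. For $z\ne p$ some vector has an unbounded forward orbit: any vector in $\cC^u$ if $z\notin W^s(p)$, and any vector transversal to $W^s(p)$ otherwise, because $a_2>0$. So $E^s(z)$ is a single line and varies continuously. The same holds for $E^u$.
\end{remark}

Let $Y=\bT^2\setminus P_0$, let $\vf$ be the first return time to $Y$, and let $F=f^\vf$. Let $\mu$ be the SRB probability measure of $F$, whose construction is recalled in Section~\ref{sec:markov}. Let $\mu_f$ be the $f$-invariant measure that equals $\mu$ on $Y$. Its total mass is $\bar\vf=\int\vf\,d\mu\le\infty$. For $v,w$ supported in $Y$ we write
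$$
\Cor_n(v,w)=\int v\cdot w\circ f^n\,d\mu_f .
$$

\subsection{Main results}

All theorems assume \eqref{eq:f}, \eqref{eq:AB} and (A1)--(A3).

\begin{theorem}\label{thm:tail}
Let $r=\kappa+2$. There is $C_0>0$ such that
$$
\mu(\vf=n)=\beta C_0n^{-\beta-1}\big(1+O(n^{-1/\kappa})\big),\qquad
\mu(\vf>n)=C_0n^{-\beta}\big(1+O(n^{-1/\kappa})\big).
$$
The same holds for the part of these sets in any one quadrant of $U$. In particular, $\bar\vf=\infty$ if and only if $\beta\le1$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BT17} concerns $A=a_0x^\kappa+a_2y^\kappa$ and $B=b_0x^\kappa+b_2y^\kappa$ with $a_2b_0\ne a_0b_2$, and has $\beta_*=\frac1\kappa\min\{1,\frac{a_2}{b_2},\frac{b_0}{a_0}\}$. We do not use its estimates. Note also that the leading coefficient of the width of $\{\vf>n\}$ at height $\eta$ depends on the higher order terms in \eqref{eq:f}, contrary to \cite[Proposition 2.2]{BT17}. The substitution $x\mapsto x(1+y)$ preserves \eqref{eq:f}, $A$ and $B$, but multiplies this coefficient by $1+\eta$.
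\end{remark}

For smooth maps there is a complete expansion. Let
$$
t_n=\big(n^{-\delta},\,n^{-\delta}\log n,\,n^{-\beta},\,n^{-\beta_0}\big)\in\R^4,\qquad
\Lambda=\delta\N_0+\beta\N_0+\beta_0\N_0 .
$$
We write $c_n\simeq\sum_\alpha n^{-\alpha}\mathsf p_\alpha(\log n)$ if the $\mathsf p_\alpha$ are polynomials and, for every $M$, the finite sum over $\alpha\le M$ differs from $c_n$ by $O(n^{-M})$.

\begin{theorem}\label{thm:tailinf}
Let $r=\infty$. For large $n$, $n^{\beta+1}\mu(\vf=n)$ is the value at $t_n$ of a $C^\infty$ function on $\R^4$. In particular,
$$
\mu(\vf=n)\simeq n^{-\beta-1}\sum_{\alpha\in\Lambda}n^{-\alpha}\mathsf p_\alpha(\log n).
$$
\end{theorem}

The next two theorems are the corresponding results on mixing.

\begin{theorem}\label{thm:mix}
Let $r=\kappa+2$ and let $v,w$ be H\"older functions supported in $Y$.
\begin{itemize}
\item[(i)] Let $\beta<1$ and $q=\max\{j\ge0:j(1-\beta)<1/\kappa\}$. There are constants $d_j$, independent of $v$ and $w$, with $d_0=(C_0\Gamma(\beta)\Gamma(1-\beta))^{-1}$, such that
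$$
\Cor_n(v,w)=\sum_{j=0}^qd_jn^{(j+1)(\beta-1)}\int v\,d\mu\int w\,d\mu+O(n^{\beta-1-1/\kappa}).
$$
If $\beta+1/\kappa=1$, the error term has an extra factor $\log n$.
\item[(ii)] If $\beta=1$, then $(\log n)\Cor_n(v,w)\to C_0^{-1}\int v\,d\mu\int w\,d\mu$.
\item[(iii)] If $\beta>1$, then
$$
n^{\beta-1}\Big(\Cor_n(v,w)-\frac1{\bar\vf}\int v\,d\mu\int w\,d\mu\Big)\to\frac{C_0}{(\beta-1)\bar\vf^2}\int v\,d\mu\int w\,d\mu .
$$
\end{itemize}
\end{theorem}

The main content is part (i). Parts (ii) and (iii) combine Theorem~\ref{thm:tail} with known renewal theorems.

\begin{theorem}\label{thm:mixinf}
Let $r=\infty$ and let $v,w\in C^\infty(\bT^2)$ be supported in $Y$. If $\beta\neq1$, then
$$
\Cor_n(v,w)-\frac1{\bar\vf}\int v\,d\mu\int w\,d\mu\ \simeq\ n^{-|1-\beta|}\sum_{\alpha\in\Lambda'}n^{-\alpha}\mathsf q_\alpha(\log n),
$$
where $\Lambda'=\Lambda+|1-\beta|\N_0$ and $1/\infty=0$. If $\beta=1$, there are constants $e_i$ such that for every $k$,
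$$
\Cor_n(v,w)=\sum_{i=1}^k\frac{e_i}{(\log n)^i}\int v\,d\mu\int w\,d\mu+O\big((\log n)^{-k-1}\big).
$$
\end{theorem}

We do not treat observables whose support contains $p$. Finally, the exponents in Theorems~\ref{thm:tail} and \ref{thm:mix}(i) cannot be improved.

\begin{theorem}\label{thm:sharp}
For every even $\kappa\ge2$ there is a map as above, with $r=\infty$ and $\beta=2/\kappa$, such that
\begin{equation}\label{eq:sharp}
\mu(\vf>n)=C_0n^{-\beta}\big(1+C_1n^{-1/\kappa}+o(n^{-1/\kappa})\big),\qquad C_1>0 .
\end{equation}
If $\kappa\ge4$ and $\int v\,d\mu\int w\,d\mu\ne0$, the error in Theorem~\ref{thm:mix}(i) is not $o(n^{\beta-1-1/\kappa})$ for this map. There is also an example that is $C^\infty$ across the axes and satisfies \eqref{eq:sharp} for the tail in the first quadrant, which is the tail considered in \cite{BT17}.
\end{theorem}

\subsection{Summary of the results quoted}\label{sec:quoted}

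\noindent{\bf (Q1) Gibbs measures} \cite{B75,MU01,S03,AD01,S02}. Let $F$ be the shift on the two-sided paths $\ba=(a_i)$ in a primitive graph with finitely many vertices and countably many edges. Let $\phi(\ba)=\phi_1(a_0)+\phi_0(\ba)$, where $\sum_ae^{\phi_1(a)}<\infty$ and $\phi_0$ is bounded and H\"older. Then $\phi$ has a unique invariant Gibbs measure $\mu$, and $\mu$ is mixing. If $g(\ba)$ is the conditional probability of $a_0$ given $a_1,a_2,\dots$, then $\log g$ is cohomologous to $\phi$ minus its pressure, by a bounded H\"older function.

For $\theta<1$ close to $1$, let $\cB$ be the space of bounded functions of $a_0,a_1,\dots$ that are Lipschitz for the metric $\theta^{\min\{i:a_i\ne a_i'\}}$. The transfer operator $Rh(\ba)=\sum_ag(a\ba)h(a\ba)$ has a spectral gap on $\cB$, with projection $Ph=\int h\,d\mu$. For a positive integer valued function $\vf(a_0)$, put $R_n=R(1_{\{\vf=n\}}\,\cdot\,)$ and $R(z)=\sum R_nz^n$. Then $\|R_n\|\le C\mu(\vf=n)$. For $|z|\le1$ the operators $R(z)$ are uniformly power bounded and have essential spectral radius at most $\theta$.

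\medskip\noindent{\bf (Q2) Renewal theorems.} Suppose also that $I-R(z)$ is invertible for $|z|\le1$, $z\ne1$, and that $\mu(\vf>n)\sim C_0n^{-\beta}$. Write $T(z)=(I-R(z))^{-1}=\sum T_nz^n$. If $\beta=1$, then $(\log n)T_n\to P/C_0$ \cite[Theorem 2.1]{MT12}. If $\beta>1$, then $n^{\beta-1}(T_n-P/\bar\vf)\to C_0(\beta-1)^{-1}\bar\vf^{-2}P$ \cite[Theorem 1.1]{G04}.

\medskip\noindent{\bf (Q3) Wiener's lemma} \cite[Appendix A]{G05}. Let $\cO_\gamma$ denote the power series with coefficients $O(n^{-\gamma})$ in a given Banach algebra. If $\gamma>1$ and an element of $\cO_\gamma$ is invertible at every $|z|\le1$, then its inverse is in $\cO_\gamma$.

\medskip\noindent{\bf (Q4) Singularity analysis} \cite[Sections VI.2 and VI.8]{FS09}. For $a\in\R$ let $\Li_{a,l}(u)=\sum_{n\ge1}n^{-a-1}(\log n)^le^{-un}$. Modulo functions analytic in $|u|<2\pi$, the $\Li_{a,l}$ with $l\ge0$ span the same space as the $u^a(\log u)^l$ with $l\geq0$. The coefficients of $(1-z)^{-1}(\frac1z\log\frac1{1-z})^{-i}$ have an asymptotic expansion in powers of $1/\log n$.

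\section{Asymptotics of $\mu(\vf=n)$}\label{sec:tails}

Our assumptions are invariant under reflection in the axes, so we work in the quadrant $Q=U\cap\{x,y\ge0\}$. Replacing $f$ by $f^{-1}$ and exchanging $x$ with $y$ preserves \eqref{eq:f} and \eqref{eq:AB}, and exchanges $\beta$ with $\beta_0$. Objects obtained by this symmetry carry a star. We write $O_{C^k}(\ve)$ for a function of $C^k$ norm $O(\ve)$.

A {\em passage} of length $n$ is an orbit segment $z,fz,\dots,f^nz$ with end points in $\overline Y$ and all other points in $P_0$. As $n\to\infty$, the first points of the passages in $Q$ accumulate only on a compact subset of the open vertical half-axis. The last points accumulate only on a compact subset of the open horizontal half-axis. Let $I,I^*\subset(0,\infty)$ be compact intervals, slightly larger than the convex hulls of these sets.

\begin{prop}\label{prop:passage}
For large $n$ there are $C^2$ maps $Z_n,Z_n^*:I\times I^*\to Q$ with $f^n\circ Z_n=Z_n^*$ and the following properties.
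\begin{itemize}
\item[(a)] $Z_n(\eta,\xi)=(0,\eta)+O_{C^2}(n^{-\beta})$ and $Z_n^*(\eta,\xi)=(\xi,0)+O_{C^2}(n^{-\beta_0})$.
\item[(b)] $n^{\beta+1}|\det DZ_n|=D_\infty+O_{C^1}(n^{-\delta})$ for a $C^1$ function $D_\infty>0$.
\item[(c)] The pair of end points of every passage of length $n$ in $Q$ lies on the surface parametrised by $(Z_n,Z_n^*)$.
\item[(d)] If $r=\infty$, then after a change of parameters $Z_n$, $Z_n^*$ and $n^{\beta+1}|\det DZ_n|$ are $C^\infty$ functions of $(\eta,\xi,t_n)$. At $t=0$ these functions are $(0,\eta)$, $(\xi,0)$ and a positive function.
\end{itemize}
\end{prop}

The argument has four steps.
\begin{enumerate}
\item The lifetime of an orbit of the leading vector field is a first integral, whatever the mixed terms are (Section~\ref{sec:integral}).
\item Following $f$ for half a passage from either end gives (a)--(c) (Section~\ref{sec:perturb}).
\item Exact Fatou coordinates give (d) (Section~\ref{sec:smooth}).
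\item The Gibbs property transfers these estimates to $\mu$ (Section~\ref{sec:markov}).
\end{enumerate}

\subsection{First integral}\label{sec:integral}

Let $X=xA\,\partial_x-yB\,\partial_y$ on the quadrant $x,y\ge0$. In Sections~\ref{sec:integral}--\ref{sec:smooth} we write $w=x/y$.

\begin{lemma}\label{lem:integral}
The solution of $\dot z=X(z)$ through a point of the open quadrant has a bounded maximal interval of existence $(-s,s^*)$. The functions $s,s^*$ are smooth coordinates, $Xs=1$, and $L=s+s^*$ is a first integral. Moreover,
$$
m:=(s/L)^\beta=w\,g_1(w),\qquad \rho:=s^{-\delta}=y\,g_2(w),
$$
with $g_1,g_2$ smooth and positive on $[0,\infty)$, and $w\mapsto m$ is a diffeomorphism onto $[0,1)$.
\end{lemma}

\begin{proof}
Put $b(w)=B(w,1)$ and $c(w)=(A+B)(w,1)>0$. Then $\dot w=wy^\kappa c(w)$ and $\frac d{dt}y^{-\kappa}=\kappa b(w)$. Since $\kappa b(0)/c(0)=1/\beta$, along an orbit
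$$
y^{-\kappa}=Kw^{1/\beta}E(w),\qquad E(w)=\exp\int_0^w\Big(\frac{\kappa b(t)}{c(t)}-\frac1\beta\Big)\frac{dt}t ,
$$
with $K$ constant. Hence $dt=K\,dV(w)$, where
$$
V(w)=\int_0^w\frac{t^{1/\beta-1}E(t)}{c(t)}\,dt=w^{1/\beta}V_1(w)
$$
and $V_1$ is smooth and positive on $[0,\infty)$. At infinity $b/c=b_0/(a_0+b_0)+O(1/w)$ and $c\asymp w^\kappa$. So $V'(w)\asymp w^{-1-1/\beta_0}$ and $V(\infty)<\infty$. Therefore $s=KV(w)=y^{-\kappa}V_1(w)/E(w)$ and $s/L=V(w)/V(\infty)$, which gives all the claims.
\end{proof}

So $(m,\rho)$ are smooth coordinates up to the vertical half-axis $m=0$. We have $L^{-\beta}=ms^{-\beta}$, $X\log\rho=-\delta\rho^\kappa$ and $X\log m=\beta\rho^\kappa$.

\subsection{The effect of the higher order terms}\label{sec:perturb}

Let $\Sigma=\{m\le(3/4)^\beta,\ s\ge s_1\}$ with $s_1$ large. On $\Sigma$ we write $h=O_k(s^{-\gamma})$ if $|\partial_m^i(s\partial_s)^jh|\le Cs^{-\gamma}$ for $i+j\le k$.

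\begin{lemma}\label{lem:coord}
There are $C^3$ coordinates $\sigma=s(1+O_3(s^{-\delta}))$ and $H=L^{-\beta}(1+O_3(s^{-\delta}))$ on $\Sigma$ such that
\begin{equation}\label{eq:onestep}
\sigma\circ f=\sigma+1+m\,O_2(s^{-\delta}),\qquad H\circ f=H\exp\big(m\,O_2(s^{-1-\delta})\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=(xe^{a},ye^{-b})$. The functions $a-A$ and $b-B$ are $C^{\kappa+1}$ and are $O(|z|^{\kappa+1})$. As $\kappa+1\ge3$, they are $O_3(\rho^{\kappa+1})$. Each of $\log\rho$ and $\log m$ is a linear combination of $\log x$, $\log y$ and a smooth function of $w$. So their increments under $f$ agree with their derivatives along $X$ up to $O_3(\rho^{\kappa+1})$:
\begin{equation}\label{eq:incr}
\log\frac{\rho\circ f}\rho=-\delta\rho^\kappa+O_3(\rho^{\kappa+1}),\qquad
\log\frac{m\circ f}m=\beta\rho^\kappa+O_3(\rho^{\kappa+1}).
\end{equation}
It follows that $s\circ f=s+1+e$ and $L^{-\beta}\circ f=L^{-\beta}\exp g$, where $e=O_3(s^{-\delta})$ and $g=O_3(s^{-1-\delta})$.

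We remove $e$ and $g$ on the axis. Let $f_0(s)=s+1+e(0,s)$. Then $f_0^k(s)\asymp s+k$ and $\log f_0'=O_2(s^{-1-\delta})$. By the chain rule, $(f_0^k)'\asymp1$, $(f_0^k)''=O(s^{-1-\delta})$ and $(f_0^k)'''=O(s^{-2-\delta})$, uniformly in $k$. Consequently, if $h(s)=O_j(s^{-1-\delta})$ with $j\le3$, then $\sum_{k\ge0}h\circ f_0^k=O_j(s^{-\delta})$. Define functions of $s$ alone by
$$
\sigma(s_1)=s_1,\qquad \log\sigma'=\sum_{k\ge0}\log f_0'\circ f_0^k,\qquad \Gamma(s)=\sum_{k\ge0}g(0,f_0^k(s)),
$$
and put $H=L^{-\beta}e^\Gamma$. These have the stated form. The difference $\sigma\circ f_0-\sigma$ has derivative $0$ and tends to $1$, so it equals $1$. Also $\Gamma-\Gamma\circ f_0=g(0,\cdot)$. Thus
\begin{align*}
\sigma\circ f-\sigma-1&=\sigma(s+1+e(m,s))-\sigma(s+1+e(0,s)),\\
\log\frac{H\circ f}H&=g(m,s)-g(0,s)+\Gamma(s+1+e(m,s))-\Gamma(s+1+e(0,s)).
\end{align*}
Now $e(m,s)-e(0,s)=mO_2(s^{-\delta})$ and $g(m,s)-g(0,s)=mO_2(s^{-1-\delta})$, while $\sigma'=O_2(1)$ and $\Gamma'=O_2(s^{-1-\delta})$. The mean value formula in integral form gives \eqref{eq:onestep}.
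\end{proof}

The factor $m$ in \eqref{eq:onestep} is what produces the exponent $\delta$ in the next lemma.

\begin{lemma}\label{lem:half}
For real $n$ put $\ell=\log(n^\beta H)$. Let $\sigma_0$ range over a compact interval and let $|\ell_0|\le c$, with $c$ small. Let $(\sigma_k,\ell_k)$ be the coordinates of the $k$-th iterate of the point $(\sigma_0,\ell_0)\in\Sigma$. Then, for large $n$ and uniformly in $k\le3n/5$,
\begin{gather*}
\sigma_k=\sigma_0+k+O_{C^2}\big((k+1)n^{-\delta}\big),\qquad \ell_k=\ell_0+O_{C^2}(n^{-\delta}),\\
\det\frac{\partial(\sigma_k,\ell_k)}{\partial(\sigma_0,\ell_0)}=1+O_{C^1}(n^{-\delta}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $d_k$ be the larger of the $C^2$ norms of $(\sigma_k-\sigma_0-k)/(k+1)$ and $\ell_k-\ell_0$. Suppose that $d_k\le c$. Then $\sigma_k\asymp k+1$, the iterate lies in $\Sigma$, and the first two derivatives of $\log\sigma_k$ and $\ell_k$ are bounded. Also $m\asymp(\sigma/n)^\beta$. So the two error terms in \eqref{eq:onestep}, with their first two derivatives in $(\log\sigma,\ell)$, are $O(n^{-\beta}\sigma^{\beta-\delta})$ and $O(n^{-\beta}\sigma^{\beta-\delta-1})$ respectively. Hence
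$$
d_{k+1}\le d_k+C\ve_k,\qquad \ve_k:=n^{-\beta}(k+1)^{\beta-\delta-1}.
$$
Since $\beta>\delta$, we have $\sum_{k\le n}\ve_k=O(n^{-\delta})$. As $d_0=0$, induction gives $d_k=O(n^{-\delta})\le c$ for all $k\le3n/5$. By the same bounds, the Jacobian determinant of $f$ in the coordinates $(\sigma,\ell)$ is $1+O_{C^1}(\ve_k)$ at the $k$-th iterate. Taking the product gives the last claim.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:passage}(a)--(c)}
Let $U_0$ be a small neighbourhood of $p$. By \eqref{eq:AB}, $x/y$ increases under $f$ in $U_0\cap\operatorname{int}Q$, and hence so does $s/L$. There is $k_0$ such that every passage lies in $U_0$ apart from its first and last $k_0$ points, and such that $f^{k_0}$ and $f^{-k_0}$ carry the arcs $I$ and $I^*$ into $\Sigma$ and $\Sigma^*$. The assertions (a)--(d) are unaffected by composing with $f^{\pm k_0}$. So we discard these points, and use $\sigma$ and $\sigma^*$ as parameters on the two arcs.

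Let $k=\lfloor n/2\rfloor$ and $\ell^*=\log(n^{\beta_0}H^*)$. Let $\Phi(\sigma_0,\ell_0)$ be the value of $(s/n,s^*/n)$ after $k$ forward steps from $(\sigma_0,\ell_0)$. Let $\Phi^*(\sigma_0^*,\ell_0^*)$ be its value after $n-k$ backward steps from $(\sigma^*_0,\ell^*_0)$. For $(s/n,s^*/n)$ near $(\frac12,\frac12)$, Lemma~\ref{lem:coord} gives
$$
(\sigma/n,\ell)=\big(s/n,-\beta\log(L/n)\big)+O_{C^2}(n^{-\delta})
$$
as functions of $(s/n,s^*/n)$, and likewise with stars. So by Lemma~\ref{lem:half},
\begin{gather*}
\Phi=\big(\tfrac12,\,e^{-\ell_0/\beta}-\tfrac12\big)+O_{C^2}(n^{-\delta}),\qquad
\Phi^*=\big(e^{-\ell_0^*/\beta_0}-\tfrac12,\,\tfrac12\big)+O_{C^2}(n^{-\delta}),\\
|\det D\Phi^*|=\frac{e^{-\ell_0^*/\beta_0}}{\beta_0n}\big(1+O_{C^1}(n^{-\delta})\big).
\end{gather*}
By the implicit function theorem, the equation $\Phi=\Phi^*$ has a unique small solution $(\ell_0,\ell_0^*)$, and it is $O_{C^2}(n^{-\delta})$ as a function of $(\sigma_0,\sigma_0^*)$. Differentiating the equation with respect to $\sigma_0^*$ and using Cramer's rule, we find
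\begin{equation}\label{eq:cramer}
\Big|\frac{\partial\ell_0}{\partial\sigma_0^*}\Big|=\frac{|\det D\Phi^*|}{|\det(\partial_{\ell_0}\Phi,\partial_{\ell_0^*}\Phi^*)|}=\frac\beta n\big(1+O_{C^1}(n^{-\delta})\big).
\end{equation}
Let $\Xi$ be the inverse of the $C^3$ chart $(\sigma,H)$. Put $Z_n=\Xi(\sigma_0,n^{-\beta}e^{\ell_0})$ and $Z_n^*=\Xi^*(\sigma_0^*,n^{-\beta_0}e^{\ell_0^*})$. Then $f^n\circ Z_n=Z_n^*$ and (a) holds. Part (b) follows from \eqref{eq:cramer}, because $\det DZ_n=n^{-\beta}e^{\ell_0}\,\partial_{\sigma_0^*}\ell_0\,\det D\Xi$.

For (c), take a long passage from $z$ to $f^nz$, and define $n_1,n_2$ by $H(z)=n_1^{-\beta}$ and $H^*(f^nz)=n_2^{-\beta_0}$. Both tend to infinity with $n$. Apply Lemma~\ref{lem:half} with $n_1$ in place of $n$. It shows that $s/L$ crosses $\frac12$ at a time $\sim n_1/2$, and that $L\sim n_1$ there. By symmetry, $s/L$ crosses $\frac12$ at a time $\sim n_2/2$ before the end, with $L\sim n_2$. There is only one crossing, so $n_1\sim n_2\sim n$. Hence $\ell_0$ and $\ell_0^*$ are small, and (c) follows from the uniqueness of the small solution.
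\end{proofof}

\subsection{Exact Fatou coordinates for $C^\infty$ maps}\label{sec:smooth}

\begin{lemma}\label{lem:fatou}
Let $r=\infty$. There are smooth functions $\mathcal S,\mathcal H$, equal to $1$ at the points $(m,0,0)$, such that
$$
\sigma=s\,\mathcal S(m,\rho,\rho\log\rho),\qquad H=L^{-\beta}\mathcal H(m,\rho,\rho\log\rho)
$$
satisfy $\sigma\circ f=\sigma+1$ and $H\circ f=H$ for $m\le(2/3)^\beta$ and small $\rho$.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:incr} are now smooth in $(m,\rho)$. For $j\in\Z$ let $\cU_{j,l}$ be the space of functions $\rho^j\sum_{i\le l}q_i(m)(\log\rho)^i$ with smooth $q_i$. Let $\cD=\beta m\partial_m-\delta\rho\partial_\rho$. By \eqref{eq:incr} and Taylor's formula, for $h\in\cU_{j,l}$ the function $\rho^{-\kappa}(h\circ f-h)$ has an asymptotic expansion consisting of $\cD h$ and terms in $\cU_{i,l}$ with $i>j$.

We claim that $\cU_{j,l}\subset\cD\,\cU_{j,l+1}$. On a term $m^i\rho^j\mathsf p(\log\rho)$, the operator $\cD$ acts by $\mathsf p\mapsto(\beta i-\delta j)\mathsf p-\delta\mathsf p'$. So such a term has a preimage whose degree in $\log\rho$ is at most one higher. After subtracting a Taylor polynomial in $m$, it remains to treat $h\in\cU_{j,l}$ that vanishes at $m=0$ to an order $i$ with $\beta i>\delta j$. For such $h$, the integral $\int_0^\infty h(e^{-\beta t}m,e^{\delta t}\rho)\,dt$ converges with all its derivatives, lies in $\cU_{j,l}$, and is mapped to $h$ by $\cD$. This proves the claim.

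We can therefore solve the two equations order by order, as formal series
$$
\sigma=s+\sum_{j\ge1}h_j,\quad h_j\in\cU_{j-\kappa,j},\qquad
\log H=\log L^{-\beta}+\sum_{j\ge1}h_j',\quad h_j'\in\cU_{j,j}.
$$
Elements of $\cU_{j,j}$ are homogeneous polynomials of degree $j$ in $(\rho,\rho\log\rho)$. So Borel's theorem gives functions of the stated form for which the errors $\sigma\circ f-\sigma-1$ and $\log(H\circ f/H)$ are smooth and flat at $\rho=0$.

Let $E$ be one of these errors. Let $\chi(m)$ be a cutoff that equals $1$ for $m\le(2/3)^\beta$ and vanishes near $m=(3/4)^\beta$. Consider $\sum_k(\chi E)\circ f^k$, summed until the orbit leaves $\Sigma$. In the coordinates $(m,\log\rho)$, all derivatives of $f-\mathrm{id}$ are $O(1/s)$, and $s\circ f^k\ge s+k/2$. Hence each derivative of $f^k$ grows at most polynomially in $k$, and the sum is smooth and flat at $\rho=0$. Adding it to $\sigma$, respectively to $\log H$, removes the error where $\chi=1$.
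\end{proof}

\begin{proofof}{Proposition~\ref{prop:passage}(d)}
Use the coordinates of Lemma~\ref{lem:fatou} and their starred versions. By (a), the surfaces can be parametrised by the value $\sigma_0$ of $\sigma$ at the first point and the value $\sigma_0^*$ of $\sigma^*$ at the last point.

For $(s/n,s^*/n)$ near $(\frac12,\frac12)$, the quantities $\sigma/n$, $\sigma^*/n$ and $n^\beta H$ are smooth functions of $(s/n,s^*/n,n^{-\delta},n^{-\delta}\log n)$. When the last two arguments vanish, they reduce to $s/n$, $s^*/n$ and $(L/n)^{-\beta}$. By the inverse function theorem,
$$
n^\beta H=\mathcal G(\sigma/n,\sigma^*/n,n^{-\delta},n^{-\delta}\log n)
$$
in this region, with $\mathcal G$ smooth and $\mathcal G(\alpha,\alpha^*,0,0)=(\alpha+\alpha^*)^{-\beta}$. Put
$$
\mathcal G_n(\tau)=\mathcal G\Big(\frac12+\frac{\sigma_0+\tau}n,\ \frac12+\frac{\sigma_0^*-\tau}n,\ n^{-\delta},\ n^{-\delta}\log n\Big),\qquad|\tau|\le2 .
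$$
After $k=\lfloor n/2\rfloor$ steps the orbit has $(\sigma,\sigma^*)=(\sigma_0+k,\sigma_0^*+n-k)$, and $H$ has not changed. So $n^\beta H\circ Z_n=\mathcal G_n(k-n/2)$.

The map $f$ preserves $H$ and shifts $(\sigma,\sigma^*)$ by $(1,-1)$, so $\mathcal G_n$ has period $1$. Its $j$-th derivative is $O(n^{-j})$. Every derivative of a real periodic function has a zero in each period, so the oscillation of $\mathcal G_n$ is $O(n^{-j})$ for every $j$. The same applies to its derivatives in $(\sigma_0,\sigma_0^*)$. Thus $n^\beta H\circ Z_n=\mathcal G_n(0)$, up to an error that decays faster than any power of $n$ in every $C^k$.

Such an error is the value at $n^{-\delta}$ of a smooth function that is flat at $0$, as one sees by interpolating with bump functions. Also $1/n=(n^{-\delta})^\kappa$. Hence $H\circ Z_n$ and $n^{\beta+1}\partial_{\sigma_0^*}(H\circ Z_n)$ are smooth functions of $(\sigma_0,\sigma_0^*,t_n)$, with values $0$ and $-\beta$ at $t=0$. The function $H^*\circ Z_n^*$ is treated in the same way. Composing with the inverse charts proves (d).
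\end{proofof}

\subsection{The Markov structure: proofs of Theorems~\ref{thm:tail} and \ref{thm:tailinf}}\label{sec:markov}

For large $N$ we code $F$ by a graph. Its vertices are the rectangles of $\bigvee_{|i|\le N}f^{-i}\{P_j\}$ that lie in $\overline Y$. An edge $a$ of length $\vf(a)=n$ is an admissible word $i_{-N}\dots i_{n+N}$ with $i_0,i_n\ne0$ and $i_1=\dots=i_{n-1}=0$. It leads from the vertex $i_{-N}\dots i_N$ to the vertex $i_{n-N}\dots i_{n+N}$, and it is determined by these two vertices and its length. By (A2) the graph is primitive.

If two vertices are joined by an edge of length $>N$, they are joined by edges of all lengths $>N$. We call such a pair a {\em type}. Each type belongs to one quadrant, and each quadrant has at least one type. Let $\square=[-\ve,\ve]^2$.

\begin{lemma}\label{lem:cross}
There are $\lambda<1$, $\ve$, $N$, an affine chart for each vertex, and maps $\Psi_a=(\sX_a,\sY_a):\square\to\square$, such that the end points $(x,y)$ and $(x',y')$ of the passages in the edge $a$ satisfy $(x,y')=\Psi_a(x',y)$. Moreover:
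\begin{itemize}
\item[(i)] $|\partial_1\sX_a|,|\partial_2\sY_a|\le\lambda$ and $|\partial_2\sX_a|,|\partial_1\sY_a|\le(1-\lambda)/2$.
\item[(ii)] The $\Psi_a$ are bounded in $C^2$, and the $J_a:=\log|\vf(a)^{\beta+1}\partial_1\sX_a|$ are bounded in $C^1$.
\item[(iii)] Along the edges of one type and length $n\to\infty$, $\Psi_a$ converges in $C^1$ and $J_a$ converges uniformly, both at rate $O(n^{-\delta})$.
\item[(iv)] If $r=\infty$, then for each type and large $n$, $\Psi_a$ and $J_a$ are the values at $t=t_n$ of smooth families indexed by a ball around $0\in\R^4$. All maps in these families send $\square$ into itself and satisfy (i).
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\overline Y$ take the affine chart centred at $z$ whose axes are unit vectors of $E^u(z)$ and $E^s(z)$. Consider a passage from $z$ to $z'=f^nz$. The graph of $f^n$ contains a disc around $(z,z')$ of uniform size, with a uniformly bounded and nondegenerate $C^2$ parametrisation. For large $n$ this is Proposition~\ref{prop:passage}(a),(c). For bounded $n$ it follows by compactness, since passages avoid the exceptional set in (A3).

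In the charts at $z$ and $z'$, the tangent plane of this disc is $\{dx=\alpha\,dx',\ dy'=\alpha'dy\}$. By (A1) and the compactness of $\overline Y$, we have $|\alpha|,|\alpha'|\le\lambda_0$ for a uniform $\lambda_0<1$. Take $\lambda\in(\lambda_0,1)$. Then there is $\ve>0$ such that, in all charts close enough to these two, the disc contains the graph of a map $\Psi$ on $\square$ with $|\Psi(0,0)|\le\ve(1-\lambda)/4$ that satisfies (i) with room to spare. Such a map sends $\square$ into its interior.

Now choose $N$ so large that the vertices are small, and give each vertex the chart of one of its points. By the continuity of the splitting these charts are close enough. All passages in one edge lie on the same disc, by Proposition~\ref{prop:passage}(c) for large $n$ and by continuity for bounded $n$. For large $n$ we have
$$
\partial_1\sX_a=\det\frac{\partial(x,y)}{\partial(\eta,\xi)}\Big/\det\frac{\partial(x',y)}{\partial(\eta,\xi)},
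$$
and the denominator is bounded away from $0$. So (ii)--(iv) follow from Proposition~\ref{prop:passage} and the implicit function theorem. There are finitely many shorter edges, and $\partial_1\sX_a\ne0$ for each of them because $f$ is a diffeomorphism.
\end{proof}

For a path $\ba$, let $(x_i,y_i)$ be the coordinates of the $i$-th return of the point it codes. Let $\omega_i\in[-1,1]$ be the slope of $E^u$ there. The sequence $\zeta_i=(x_i,y_i,\omega_i)$ solves
\begin{equation}\label{eq:fixed}
x_i=\sX_{a_i},\qquad y_{i+1}=\sY_{a_i},\qquad
\omega_{i+1}=\partial_1\sY_{a_i}+\frac{\omega_i\,\partial_1\sX_{a_i}\,\partial_2\sY_{a_i}}{1-\omega_i\,\partial_2\sX_{a_i}},
\end{equation}
with the right-hand sides evaluated at $(x_{i+1},y_i)$. By (i) and (ii), these define a contraction of $(\square\times[-1,1])^\Z$ for the norm $\sup_i\max\{|x_i|,|y_i|,c|\omega_i|\}$ with $c$ small. Only neighbouring indices are coupled. So the map remains a contraction after inserting weights $\theta_0^{\pm|i-j|}$, for any $j$ and a fixed $\theta_0<1$ close to $1$. Therefore
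\begin{equation}\label{eq:lip}
|\zeta_j(\ba)-\zeta_j(\bb)|\le C\sum_i\theta_0^{|i-j|}\|\Psi_{a_i}-\Psi_{b_i}\|_{C^1}.
\end{equation}

If $r=\infty$, we may replace the long edges at finitely many places $i$ by members of the families in (iv), with independent parameters $t^{(i)}$. The solution of \eqref{eq:fixed} is smooth in these parameters, and
\begin{equation}\label{eq:der}
|\partial_{t^{(i_1)}}\cdots\partial_{t^{(i_l)}}\zeta_j|\le C_l\,\theta_0^{|j-i_1|}.
\end{equation}
This follows by induction on $l$ from differentiating \eqref{eq:fixed}. Each inhomogeneous term is either supported next to $i_1$, or is a bounded multiple of a lower order derivative that contains $\partial_{t^{(i_1)}}$.

Along $E^u$ we have $|dx_0/dx_1|=e^{\phi(\ba)}$, where
$$
\phi=-(\beta+1)\log\vf(a_0)+\phi_0,\qquad
\phi_0=J_{a_0}(x_1,y_0)-\log\big(1-\omega_0\,\partial_2\sX_{a_0}(x_1,y_0)\big).
$$
By (ii) and \eqref{eq:lip}, $\phi_0$ is bounded and H\"older, so (Q1) applies.

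The Gibbs measure of $\phi$ is the SRB measure $\mu$, by the usual argument. The points with a given past form an unstable arc $W$ across a vertex. By the graph transform for the $\Psi_a$, it is a $C^1$ graph with slope $\omega_0$, and by compactness its length is bounded below. The part of $W$ in a cylinder $[a_0\dots a_{j-1}]$ has length comparable to $\exp\sum_{i<j}\phi\circ F^i$. These parts tile $W$ up to a countable set. So $\phi$ has pressure $0$, and the conditional measures on the arcs $W$ are equivalent to length. From now on we identify $F$ with the shift.

\begin{lemma}\label{lem:cond}
Let $K\subset\Z$ have at most $k$ elements. Let $\cF_K$ be the $\sigma$-algebra generated by all vertices of the path and by the edges $a_i$ with $i\notin K$. Let $\mathcal E$ be the event that $\vf(a_i)=n_i$ for all $i\in K$.
\begin{itemize}
\item[(i)] $\mu(\mathcal E\mid\cF_K)\le C_k\prod_{i\in K}n_i^{-\beta-1}$.
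\item[(ii)] Let $r=\infty$, $v,w\in C^\infty(\bT^2)$ and $j\ge0$. On each atom of $\cF_K$,
$$
{\mathbb E}_\mu\big(1_{\mathcal E}\,v\cdot w\circ F^j\mid\cF_K\big)=\mathcal W\big((t_{n_i})_{i\in K}\big)\prod_{i\in K}n_i^{-\beta-1}
$$
for a smooth function $\mathcal W$ on $(\R^4)^K$. Each derivative of $\mathcal W$ is bounded uniformly in $j$, $K$ and the atom.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bb$ be the path in the atom whose edges in $K$ are shortest. By (Q1), a path $\ba$ in the atom has conditional probability proportional to $\prod_ig(F^i\ba)/g(F^i\bb)$. The coboundary cancels in this product. So the path $\ba$ with lengths $n_i$, if it exists, has conditional probability
\begin{equation}\label{eq:dlr}
\frac{e^{\Theta(\ba)}}{\mathcal Z}\prod_{i\in K}n_i^{-\beta-1},\qquad
\Theta(\ba)=\sum_{i\in\Z}\big(\phi_0(F^i\ba)-\phi_0(F^i\bb)\big).
\end{equation}
By \eqref{eq:lip}, $|\Theta|\le Ck$. So the normalising constant $\mathcal Z$ is bounded above and below in terms of $k$. This proves (i).

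By \eqref{eq:der}, $\Theta$, $v$ and $w\circ F^j$ extend to smooth functions of the parameters $t^{(i)}$ of the long edges in $K$, with uniformly bounded derivatives. The points $t_n$ are distinct and accumulate only at $0$. So in each variable we can use one cutoff supported in the parameter ball, and separate bump functions at the finitely many remaining $t_n$. This gives $\mathcal W$.
\end{proof}

\begin{proofof}{Theorems~\ref{thm:tail} and \ref{thm:tailinf}}
Take $K=\{0\}$ and fix a type. By \eqref{eq:dlr}, the edge of this type and length $n$ has measure
$$
n^{-\beta-1}\int e^{\Theta_n}\mathcal Z^{-1}\,d\mu .
$$
The integral is over the paths whose vertices at $0$ and $1$ form the given type, and $\Theta_n$ is the value of $\Theta$ after $a_0$ is replaced by the edge of length $n$. By Lemma~\ref{lem:cross}(iii) and \eqref{eq:lip}, $\Theta_n$ converges uniformly at rate $O(n^{-\delta})$. So the integral is a positive constant plus $O(n^{-\delta})$. Summing over all types, or over those of one quadrant, gives the estimate for $\mu(\vf=n)$. Summing over $n$ gives the estimate for $\mu(\vf>n)$.

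Theorem~\ref{thm:tailinf} follows by integrating Lemma~\ref{lem:cond}(ii) with $K=\{0\}$ and $v=w=1$, and then using Taylor's formula at $t=0$.
\end{proofof}

\section{Transfer operator estimates}\label{sec:mixing}

We use the notation of Section~\ref{sec:quoted} and write $\vf_j=\sum_{i<j}\vf\circ F^i$. By Theorem~\ref{thm:tail}, $R(z)\in\cO_{1+\beta}$. The constants $C,c>0$ may change from line to line.

\subsection{Aperiodicity and reduction to the one-sided shift}

\begin{lemma}\label{lem:aper}
For $|z|\le1$ and $h\in\cB$ we have $|R(z)^jh|_\infty\le Ce^{-c|1-z|^2\sqrt j}\|h\|$. In particular, $I-R(z)$ is invertible for $z\ne1$.
\end{lemma}

\begin{proof}
Fix two edges $a,a'$ of the same type with lengths $n$ and $n+1$. For a one-sided path $\ba$, choose a path $\bf e$ of fixed length $k_0-1$ from the end of $a$ to the start of $\ba$. In the sum defining $R(z)^kh(\ba)$, pair the preimages $\bb a{\bf e}\ba$ and $\bb a'{\bf e}\ba$, where $\bb$ has $k-k_0$ edges.

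The two weights $g_1,g_2$ in a pair are comparable, and the total weight of all pairs is bounded below. The two powers of $z$ differ by one, and the two values of $h$ differ by $O(\theta^k\|h\|)$. Since $|g_1+g_2z|^2\le(g_1+g_2)^2-g_1g_2|1-z|^2$, we get
$$
|R(z)^kh|_\infty\le(1-c|1-z|^2)|h|_\infty+C\theta^k\|h\| .
$$
Iterate this $k=\lfloor\sqrt j\rfloor$ times, using that $R(z)$ is power bounded. This gives the estimate. For $z\neq1$ it excludes the eigenvalue $1$, and $1$ is not in the essential spectrum.
\end{proof}

By \eqref{eq:lip}, H\"older functions on $\overline Y$ are H\"older on the shift. So $w=\sum_{l\ge0}w_l$, where $w_l$ depends only on $a_{-l},\dots,a_l$ and $|w_l|_\infty\le C\theta_1^l$ for some $\theta_1<1$. The same holds for $v$. Choose $\theta$ in (Q1) with $\theta^2>\theta_1$. Then $\bar v=\sum_lR^l(v_l\circ F^l)$ lies in $\cB$, and it has the same integral as $v$ against bounded functions of $a_0,a_1,\dots$. Put $\bar w_l=w_l\circ F^l$. Since $\vf$ is a first return time,
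$$
G(z):=\sum_{n\ge0}\Cor_n(v,w)z^n=\sum_{j\ge0}G_j(z),\qquad G_j(z):=\int z^{\vf_j}\,v\cdot w\circ F^j\,d\mu .
$$
For $l\le j$, the function $w_l\circ F^j=\bar w_l\circ F^{j-l}$ depends only on $a_0,a_1,\dots$. Hence
\begin{equation}\label{eq:Gj}
G_j(z)=\sum_{l\le j}\int z^{\vf_l}\bar w_l\,R(z)^{j-l}\bar v\,d\mu+\sum_{l>j}\int z^{\vf_j}\,v\cdot w_l\circ F^j\,d\mu .
\end{equation}
Summing over $j$, we obtain
\begin{equation}\label{eq:GWT}
G(z)=W(z)T(z)\bar v+E(z),\qquad W(z)h=\sum_l\int z^{\vf_l}\bar w_l\,h\,d\mu,
\end{equation}
where $E$ collects the terms with $l>j$.

If $\vf_l=n$, then $\vf(a_i)\ge n/l$ for some $0\le i<l$, and $\vf(a_i)$ is determined by the other edges. So Lemma~\ref{lem:cond}(i) gives $\mu(\vf_l=n)\le Cl^{\beta+2}n^{-\beta-1}$. Therefore
\begin{equation}\label{eq:WE}
W,\ E\in\cO_{1+\beta},\qquad W(1)P\bar v=\int v\,d\mu\int w\,d\mu .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:pfmix}

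Parts (ii) and (iii) follow from (Q2) by taking coefficients in \eqref{eq:GWT} and using \eqref{eq:WE}. For (i) we need an elementary lemma.

\begin{lemma}\label{lem:frac}
Let $h\in\cO_{1+\gamma}$ with $0<\gamma<2$ and $h(1)=0$. If $\gamma>1$, assume also that $h'(1)=0$. For $s>0$, the coefficients of $(1-z)^{-s}h(z)$ are $O(n^{s-1-\gamma})$, with an extra factor $\log n$ if $\gamma=1$.
\end{lemma}

\begin{proof}
The coefficients $b_n$ of $(1-z)^{-s}$ have $i$-th differences $O(n^{s-1-i})$. In $\sum_kh_kb_{n-k}$, the terms with $k>n/2$ contribute $O(n^{s-1-\gamma})$. For $k\le n/2$ write $b_{n-k}=b_n+O(kn^{s-2})$ if $\gamma\le1$, and $b_{n-k}=b_n-k(b_n-b_{n-1})+O(k^2n^{s-3})$ if $\gamma>1$. Then use $\sum_{k\le n/2}h_k=O(n^{-\gamma})$ and, in the second case, $\sum_{k\le n/2}kh_k=O(n^{1-\gamma})$.
\end{proof}

Let $\beta<1$ and $S(z)=1-\int z^\vf d\mu$. By Theorem~\ref{thm:tail},
$$
S(z)=c_0(1-z)^\beta+c_1(1-z)+e(z),\qquad c_0=C_0\Gamma(1-\beta),
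$$
with $e\in\cO_{1+\beta+\delta}$ and $e(1)=0$. We choose $c_1$ so that $e'(1)=0$ if $\beta+\delta>1$, and put $c_1=0$ otherwise. Fix $0<\gamma<\min\{\delta,1-\beta,\beta/2\}$. By Lemma~\ref{lem:frac}, $S_0=(1-z)^{-\beta}S$ lies in $\cO_{1+\gamma}$, and $S_0(1)=c_0$. It has no zero in the closed disc, because $\mu(\vf=n)>0$ for all large $n$. So $1/S_0\in\cO_{1+\gamma}$ by (Q3). Note that multiplication by an element of $\cO_{1+\gamma}$ preserves the coefficient bounds $O(n^{-a})$ and $O(n^{-a}\log n)$ for $0\le a\le1$.

\medskip\noindent{\bf Reduction to the scalar renewal sequence:} Let $\Pi=I-P$ and
$$
D=\Pi+(1-z)^{-\beta/2}P,\qquad M=D(I-R(z))D .
$$
The diagonal blocks of $M$ are $S_0P$ and $\Pi(I-R(z))\Pi$. The other two blocks are
$$
M_{12}=(1-z)^{-\beta/2}P(R-R(z))\Pi,\qquad M_{21}=(1-z)^{-\beta/2}\Pi(R-R(z))P .
$$
They vanish at $z=1$, and by Lemma~\ref{lem:frac} they lie in $\cO_{1+\beta/2}$. So $M\in\cO_{1+\gamma}$. It is invertible at $z=1$ by the spectral gap, and at the other points of the closed disc by Lemma~\ref{lem:aper}. By (Q3), $M^{-1}\in\cO_{1+\gamma}$.

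We have $S_0PM^{-1}=P-M_{12}M^{-1}$ and $S_0M^{-1}P=P-M^{-1}M_{21}$. Substituting these into the four blocks of $M^{-1}$ gives
$$
T(z)=DM^{-1}D=\frac P{S}+\Big(\Pi-\frac{(1-z)^{-\beta/2}M_{12}}{S_0}\Big)M^{-1}\Big(\Pi-\frac{(1-z)^{-\beta/2}M_{21}}{S_0}\Big).
$$
By Lemma~\ref{lem:frac}, both brackets are in $\cO_1$. So their product with $M^{-1}$ has coefficients $O(n^{-1}\log n)$. Similarly, $(W(z)-W(1))/S\in\cO_1$. Let $\mathsf u_n$ be the coefficients of $1/S$. From \eqref{eq:GWT} and \eqref{eq:WE} we conclude that
\begin{equation}\label{eq:scalar}
\Cor_n(v,w)=\mathsf u_n\int v\,d\mu\int w\,d\mu+O(n^{-1}\log n).
\end{equation}

\medskip\noindent{\bf The scalar sequence:} Let $\mathcal A(z)=c_0^{-1}\sum_{j=0}^q(-c_1/c_0)^j(1-z)^{j(1-\beta)-\beta}$. Summing the geometric series gives
$$
\frac1S-\mathcal A=\frac1{S_0}\Big((-c_1/c_0)^{q+1}(1-z)^{(q+1)(1-\beta)-\beta}-(1-z)^{-\beta}\mathcal A\,e\Big).
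$$
The first term in the bracket has coefficients $O(n^{\beta-1-\delta})$, since $(q+1)(1-\beta)\ge\delta$. The second is a combination of terms $(1-z)^{-s}e$ with $0<s\le2\beta$. By Lemma~\ref{lem:frac} it satisfies the same bound, with a factor $\log n$ if $\beta+\delta=1$. The coefficients of $\mathcal A$ are
$$
\sum_{j=0}^qd_jn^{(j+1)(\beta-1)}+O(n^{\beta-2}),\qquad d_j=\frac{(-c_1)^j}{c_0^{j+1}\,\Gamma(\beta-j(1-\beta))} .
$$
Since $\beta>\delta$, the error in \eqref{eq:scalar} is $o(n^{\beta-1-\delta})$. This proves (i). \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:mixinf}}

The operators $R_n$ have no asymptotic expansion on $\cB$. We therefore expand the scalar functions $G_j$, and use the spectral gap only to sum over $j$.

Write $z=e^{-u}$ with $u\in\bH=\{0<\Re u\le1,\ |\Im u|\le\pi\}$, and regard all functions of $z$ as functions of $u$. Let $\cV$ be the span of the monomials $u^k$ with $k\in\N_0$, and $u^{\beta+\alpha}(\log u)^l$ with $\alpha\in\Lambda$ and $l\in\N_0$. Since $1,\beta\in\Lambda$, this is an algebra. Call a function {\em expandable} if for every $M$ it equals an element of $\cV$ up to $O(|u|^M)$ as $u\to0$ in $\bH$. We allow $v,w$ to be any functions in $C^\infty(\bT^2)$ in the definition of $G_j$.

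\begin{lemma}\label{lem:Gj}
For every $k$ we have $|\partial_u^kG_j|\le C_kj^k|u|^{-k}$ on $\bH$. For every $M$ there are $k$ and a finite dimensional $V\subset\cV$ such that each $G_j$, $j\geq1$, equals an element of $V$ up to $O(j^k|u|^M)$, uniformly in $j$.
\end{lemma}

\begin{proof}
Consider the measures $\nu_u=\sum_nn^{-\beta-1}e^{-un}\,\mathrm{Dirac}(t_n)$ on $\R^4$. Apply them to a test function, and expand that function by Taylor's formula at $0$ to a high order $l$. The Taylor polynomial yields functions $\Li_{\beta+\alpha,i}(u)$ with $\alpha\in\Lambda$. The remainder yields a series with as many bounded $u$-derivatives as we wish. By (Q4) we obtain, in the dual of $C^l$ with $l$ large in terms of $k$ and $M$:
\begin{itemize}
\item[(1)] $\|\partial_u^k\nu_u\|\le C|u|^{-k}$;
\item[(2)] up to $O(|u|^M)$, $\nu_u-\nu_0$ is a finite sum of monomials from $\cV$ times fixed distributions.
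\end{itemize}
Also, $\nu_u-\nu_0$ has total variation $O(|u|^\gamma)$, where $\gamma=\min\{\beta,1\}/2$.

The derivative $\partial_u^ke^{-u\vf_j}$ is a sum of $j^k$ terms $\pm\vf(a_{i_1})\cdots\vf(a_{i_k})e^{-u\vf_j}$. For each term, condition on $\cF_K$ with $K=\{i_1,\dots,i_k\}$. The factors from outside $K$ have modulus at most $1$. By Lemma~\ref{lem:cond}(ii), what remains is a tensor product of derivatives of $\nu_u$, of total order $k$, applied to $\mathcal W$. So (1) gives the first claim.

For the second, put $\epsilon_i=e^{-u\vf(a_i)}-1$ and take $k\ge M/\gamma$. With $K$ ranging over the subsets of $\{0,\dots,j-1\}$,
$$
e^{-u\vf_j}=\sum_{\#K<k}\ \prod_{i\in K}\epsilon_i+\sum_{\#K=k}\ \prod_{i\in K}\epsilon_i\prod_{\max K<i<j}(1+\epsilon_i).
$$
By Lemma~\ref{lem:cond}(i), the second sum contributes $O(j^k|u|^{k\gamma})$ to $G_j$. A term of the first sum contributes the average over the atoms of $\cF_K$ of $(\nu_u-\nu_0)^{\otimes K}(\mathcal W)$. By (2) this is an element of a fixed finite dimensional subspace of $\cV$, up to a uniform $O(|u|^M)$.
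\end{proof}

The next lemma is a version of Campanato's dyadic argument.

\begin{lemma}\label{lem:camp}
Let $\psi$ be a function on $\bH$ near $0$. Suppose that for every $M$ there is a finite dimensional $V\subset\cV$ with the following property: for each small dyadic $\varrho$ there is $q_\varrho\in V$ with $\psi=q_\varrho+O(\varrho^M)$ on $\varrho/4\le|u|\le\varrho$, uniformly in $\varrho$. Then $\psi$ is expandable.
\end{lemma}

\begin{proof}
We may assume that $V$ is spanned by monomials and is invariant under dilations. On $[\varrho/4,\varrho/2]$ we have $q_\varrho-q_{\varrho/2}=O(\varrho^M)$. Rescale this interval and use the equivalence of norms on $V$. It follows that the coefficient of $u^\alpha(\log u)^l$ in $q_\varrho-q_{\varrho/2}$ is $O(\varrho^{M-\alpha}|\log\varrho|^d)$, for some $d$.

So for $\alpha<M$ the coefficients of $q_\varrho$ converge at this rate as $\varrho\to0$. For $\alpha\ge M$ they are $O(\varrho^{M-\alpha}|\log\varrho|^{d+1})$. If $q$ is the sum of the limiting terms with $\alpha<M$, then $\psi=q+O(|u|^{M-1})$.
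\end{proof}

For small $u$ let $\lambda(u)$ be the eigenvalue of $R(e^{-u})$ near $1$.

\begin{lemma}\label{lem:lambda}
The functions $\lambda$ and $(1-\lambda)G$ are expandable. The second tends to $\int v\,d\mu\int w\,d\mu$ as $u\to0$.
\end{lemma}

\begin{proof}
By the spectral gap and perturbation theory, $(R(z)-\lambda)R(z)^j$ decays exponentially in $j$, uniformly for small $u$. Use \eqref{eq:Gj} for $j$ and $j+1$, and discard the terms with $l>j/2$. This gives $\theta_2<1$ such that
\begin{equation}\label{eq:aitken}
G_{j+1}-\lambda G_j=O(\theta_2^j).
\end{equation}
Let $\varrho/4\le|u|\le\varrho$ and $J=\lceil(\log\varrho)^2\rceil$. Then $\theta_2^J$ is smaller than any power of $\varrho$, and every power of $J$ is $O(1/\varrho)$.

Write $D_j$ for $G_j$ in the case $v=w=1$. With $\gamma$ as in the proof of Lemma~\ref{lem:Gj}, we have $|1-D_J|\le CJ\varrho^\gamma\le\varrho^{\gamma/2}$. So by \eqref{eq:aitken},
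$$
\lambda=D_{J+1}\sum_{0\le i\le2M/\gamma}(1-D_J)^i+O(\varrho^M).
$$
The $D_j$ are bounded by $1$. By Lemma~\ref{lem:Gj}, the right-hand side is therefore within $O(\varrho^{M-1})$ of a finite dimensional subspace of $\cV$ that depends only on $M$. By Lemma~\ref{lem:camp}, $\lambda$ is expandable.

Next,
$$
(1-\lambda)G=G_0+\sum_{j\ge0}(G_{j+1}-\lambda G_j).
$$
By \eqref{eq:aitken} the series can be truncated at $j=J$, and the same two lemmas apply. The series converges uniformly, and at $u=0$ it telescopes to $\lim_jG_j(0)=\int v\,d\mu\int w\,d\mu$.
\end{proof}

\noindent{\bf The expansion of $G$:} Perturbation theory gives $1-\lambda=S(z)+O(\|R(z)-R\|^2)$, where $S(z)=1-\int z^\vf d\mu$, and $\|R(z)-R\|=O(|u|^{\min\{\beta,1\}}\log(1/|u|))$. So by Theorem~\ref{thm:tail}, the terms of lowest exponent in $1-\lambda$ are
$$
C_0\Gamma(1-\beta)u^\beta\ \ (\beta<1),\qquad C_0u\big(\log(1/u)+\mathrm{const}\big)\ \ (\beta=1),\qquad\bar\vf u\ \ (\beta>1).
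$$
Dividing the two expansions in Lemma~\ref{lem:lambda}, we find that $G$ has an expansion to all orders at $u=0$.
\begin{itemize}
\item If $\beta<1$, its terms are multiples of $u^{\alpha-\beta}(\log u)^l$ with $\alpha\in\Lambda'$.
\item If $\beta>1$, its terms are $(\bar\vf u)^{-1}\int v\,d\mu\int w\,d\mu$, multiples of $u^k$ with $k\in\N_0$, and multiples of $u^{\alpha+\beta-2}(\log u)^l$ with $\alpha\in\Lambda'$.
\item If $\beta=1$, its first term is $\int v\,d\mu\int w\,d\mu$ divided by $C_0u(\log(1/u)+\mathrm{const})$. The others are rational functions of $\log u$ times $u^{\alpha-1}$ with $\alpha\ge\delta$.
\end{itemize}

\medskip\noindent{\bf Derivatives of $G$:} On a vertical segment through $u$ of length comparable to $|u|$, the Landau--Kolmogorov inequality reads
\begin{equation}\label{eq:LK}
|h^{(k)}|_\infty\le C\big(|u|^{-k}|h|_\infty+|h|_\infty^{1/2}|h^{(2k)}|_\infty^{1/2}\big).
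\end{equation}
By \eqref{eq:Gj} and Lemma~\ref{lem:aper}, $|G_j|\le Ce^{-c|u|^2\sqrt j}$ on $\bH$. Together with Lemma~\ref{lem:Gj} and \eqref{eq:LK}, this gives $|\partial_u^kG_j|\le Cj^k|u|^{-k}e^{-c|u|^2\sqrt j}$. Summing over $j$,
$$
|\partial_u^kG|\le C_k|u|^{-5k-4}\quad\text{on }\bH .
$$
Now apply \eqref{eq:LK} to the difference between $G$ and a long partial sum of its expansion. This difference is $O(|u|^M)$, while its derivative of order $2k$ is $O(|u|^{-10k-4})$, with an exponent that does not depend on $M$. Hence the expansion of $G$ can be differentiated term by term any number of times.

\medskip\noindent{\bf The coefficients:} Let $\beta\ne1$ and fix $k$. By (Q4) there is a finite linear combination $\mathcal L$ of functions $\Li_{a,l}$, with $a$ among the exponents listed above, such that $\partial_u^k(G-\mathcal L)$ is bounded on $\bH$. The powers $u^j$ with $j\in\N_0$ need no counterpart in $\mathcal L$, and the term $1/u$ for $\beta>1$ is matched by $\Li_{-1,0}$. By Cauchy's formula, the coefficients of $G-\mathcal L$ are $O(n^{-k})$. The coefficients of $\Li_{a,l}$ are $n^{-a-1}(\log n)^l$, so this is the required expansion.

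Let $\beta=1$ and fix $k$. Subtract from $G$ a combination of the functions $(1-z)^{-1}(\frac1z\log\frac1{1-z})^{-i}$, $1\le i\le k$, that matches its first term up to order $k$ in $1/\log(1/u)$. The derivative of the remainder is $O(|u|^{-2}(\log(1/|u|))^{-k-1})$ near $0$, and is bounded on the rest of $\bH$. Cauchy's formula on $\Re u=1/n$ shows that the coefficients of the remainder are $O((\log n)^{-k-1})$. The result now follows from (Q4). \hfill$\Box$

\section{Optimality: proof of Theorem~\ref{thm:sharp}}

We modify Katok's slow-down construction \cite{K79}. Take a symmetric hyperbolic automorphism of $\bT^2$ with eigenvalues $e^{\pm\chi}$, and orthonormal eigencoordinates $(x,y)$ at the fixed point $p=0$. Let $\psi_0(|z|)$ be smooth and nondecreasing in $|z|$, equal to $|z|^\kappa$ near $0$ and to $\chi$ for $|z|\ge r_0$, where $r_0$ is small. Let $\psi_1(|z|)$ be a cutoff, equal to $1$ near $0$ and supported where $\psi_0=|z|^\kappa$. For small $\epsilon>0$ put
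$$
\psi=\psi_0-\epsilon\psi_1|x|^{\kappa+1}.
$$
Let $f$ be the time-$1$ map of $\psi\cdot(x\partial_x-y\partial_y)$ near $p$, and the automorphism elsewhere. Then \eqref{eq:f} holds with $A=B=|z|^\kappa$, so $\beta=2/\kappa$.

\medskip\noindent{\bf Verifying (A1)--(A3):} We use a quadratic form as in \cite{L80}. Let $\mathsf Q(v)=v_1^2-v_2^2$. Along the linearised flow, for small $\epsilon$,
\begin{equation}\label{eq:form}
\tfrac12\tfrac d{dt}\mathsf Q(v)=\psi|v|^2+(xv_1+yv_2)\,d\psi(v)\ge\tfrac12\psi_0|v|^2 .
\end{equation}
For $z\ne p$ let $E^s(z)=\{v:\mathsf Q(Df^kv)\le0\text{ for all }k\ge0\}$. This set contains a line and is upper semicontinuous in $z$. If $z\notin W^s(p)$, then by \eqref{eq:form} its vectors tend to $0$ along the times spent away from $p$, whereas vectors with $\mathsf Q>0$ do not. So it is a single line. On the axes $Df$ is diagonal, so for $z\in W^s(p)$ it is the tangent line of $W^s(p)$. Define $E^u$ in the same way. Then (A1) holds for the norms $|\mathsf Q|^{1/2}$.

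By \cite{W70} there is a semiconjugacy $h$ from $f$ to the automorphism, which is close to the identity when $r_0$ is small. Integrating \eqref{eq:form} along a segment shows that $\mathsf Q(fz-fz')>\mathsf Q(z-z')$ for nearby $z\ne z'$. Suppose that $h(z)=h(z')$ with $z\ne z'$. Then the two orbits stay close, and $\mathsf Q(f^kz-f^kz')$ is bounded and strictly increasing in $k\in\Z$. It has a nonzero limit at one end. An accumulation point of the pairs at that end contradicts the strict inequality. So $h$ is a homeomorphism. Pulling back a fine Markov partition of the automorphism with $p\in\operatorname{int}P_0$ gives (A2), and (A3) holds for small $r_0$.

\medskip\noindent{\bf The tail:} The map preserves $dx\,dy/\psi$. Being absolutely continuous, this measure is a multiple of $\mu_f$. In a quadrant it equals $d\xi\,dt$, where $\xi=|xy|$ is constant along orbits and $t$ is the flow time. Hence the set of points of $f^{-1}(Q)\setminus Q$ with $|xy|<\xi$ has $\mu$-measure proportional to $\xi$.

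Up to a bounded error, the return time on the hyperbola $xy=\xi$ is $\int dx/(x\psi)$, taken over the part of the hyperbola in $P_0$. Near $p$ we have $1/\psi=|z|^{-\kappa}+\epsilon|x|^{\kappa+1}|z|^{-2\kappa}+O(|z|^{2-\kappa})$. Substituting $x=\xi^{1/2}t$, we find
$$
\vf=I_0\,\xi^{-\kappa/2}+\epsilon I_1\,\xi^{(1-\kappa)/2}+O\big(\xi^{1-\kappa/2}\log(1/\xi)\big),
$$
where
$$
I_0=\int_0^\infty(t^2+t^{-2})^{-\kappa/2}\,\frac{dt}t,\qquad I_1=\int_0^\infty t^{\kappa}(t^2+t^{-2})^{-\kappa}\,dt
$$
are finite and positive. Solving for $\xi$ gives \eqref{eq:sharp} in each quadrant, with the same $C_1>0$. If $|x|^{\kappa+1}$ is replaced by $x^{\kappa+1}$, the map is $C^\infty$ and the computation in the first quadrant is unchanged.

\medskip\noindent{\bf The error in mixing:} Let $\kappa\ge4$, so that $\beta+\delta<1$ and $q=0$. By \eqref{eq:sharp}, as $z\uparrow1$,
$$
S(z)=(1-z)\sum_{n\ge0}\mu(\vf>n)z^n=c_0(1-z)^\beta+(c_2+o(1))(1-z)^{\beta+\delta},
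$$
where $c_2=C_0C_1\Gamma(1-\beta-\delta)>0$. Therefore
$$
\frac1{S(z)}-\frac{(1-z)^{-\beta}}{c_0}\sim-\frac{c_2}{c_0^2}\,(1-z)^{\delta-\beta}.
$$
Since $\beta>\delta$, this is impossible if $\mathsf u_n-d_0n^{\beta-1}=o(n^{\beta-1-\delta})$. The claim follows from \eqref{eq:scalar}. \hfill$\Box$

\end{document}
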